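# The Optimal Adaptive Rate in Multitask Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner receives $n$ examples from each of $N$ source tasks that share an optimal classifier with a target task. Hanneke and Kpotufe found the minimax rate when the sources are ranked by relevance, and showed that it can be unattainable without the ranking. We determine the optimal rate without the ranking, up to logarithmic factors, for every fixed VC class, all $N$ and $n$, every noise exponent and every profile of transfer exponents. A single proper learner attains it without knowing any distributional parameter. The rate has three phases, one of which is governed by the functional equation $q(j+a)=q(j)/2$. It follows that, for noise exponent $\beta<1$, the ranked rate is adaptively attainable only when $N$ is polylogarithmic in $n$. For large $n$, failure was previously known only for super-exponential $N$.

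## 1. The problem and previous results

We use the model of Hanneke and Kpotufe [HK]. Let $\mathcal H\subset\{\pm1\}^{\mathcal X}$ have VC dimension $d$ and at least three elements. We make the usual measurability assumptions; countability of $\mathcal H$ suffices.

The learner receives $n_0\ge0$ examples from a target $P_0$ and $n\ge1$ examples from each source $P_1,\dots,P_N$, all independent. Put $m=Nn+n_0$. Unequal source sizes are treated in Section 7. Write $\mathcal E_t(h)$ for the excess 0–1 risk of $h$ under $P_t$, relative to the best element of $\mathcal H$. For constants $C_\beta,C_\rho\ge2$, the assumptions are:

- **(A1)** One $h^*\in\mathcal H$ minimizes the risk over $\mathcal H$ under every $P_t$.
- **(A2)** Source $t$ has *transfer exponent* $\rho_t\in[1,\infty]$: $\mathcal E_0(h)\le C_\rho\,\mathcal E_t(h)^{1/\rho_t}$ for all $h\in\mathcal H$.
- **(A3)** Every task has *noise exponent* $\beta\in[0,1]$: $P_t(h\ne h^*)\le C_\beta\,\mathcal E_t(h)^\beta$ for all $h\in\mathcal H$.

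Here $0^0=1$. Order the exponents so that $\rho_1\le\dots\le\rho_N$. The following is known, up to logarithmic factors and for fixed $d$.

1. If the ranking of the sources is known, the minimax rate is [HK]
$$\min\Big\{(1\vee n_0)^{-1/(2-\beta)},\ \min_{k\le N}(kn)^{-1/((2-\beta)\rho_k)}\Big\}.\tag{1}$$
2. Pooling all the data achieves the source terms of (1) with $(kn)^{-1/(2-\beta)}$ replaced by $k^{-1}(N^{1-\beta}/n)^{1/(2-\beta)}$. Pooling is optimal when $\beta=1$ [HK].
3. If $\beta<1$ and $n<2/\beta-1$, a learner without the ranking can be held to the target-only rate, even when (1) is arbitrarily small. This is the no-free-lunch theorem of [HK].
4. Hanneke and Xu [HX] showed that (1) can be unattainable for arbitrarily large $n$, provided $N$ is super-exponential in $n$. They also raised the question of optimal adaptivity.

These results leave open **which rate is optimal without the ranking**. They also leave a gap between $N=\operatorname{polylog}n$, where (1) is attainable, and super-exponential $N$, where it is not. Chakraborty and Maity [CM], who study a different parametric model, point out this gap. We settle both questions.

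## 2. Results

Let $\mathcal M(\beta,\rho)$ be the set of tuples $(P_0,\dots,P_N)$ that satisfy (A1)–(A3) *after some relabelling of the sources*. A guarantee that does not use the ranking is a guarantee over this set.

For $\beta>0$, put
$$a=\frac{1-\beta}{\beta},\qquad R=\frac N{n^{2a}}.$$
Let $q$ be the continuous function on $[0,\infty)$ that is affine between consecutive *knots* $0,\,1+a,\,2+a,\dots$ and satisfies
$$q(0)=1,\qquad q(j+a)=\tfrac12\,q(j)\quad(j=1,2,\dots).\tag{2}$$
Lemma 1 shows that $q$ exists and is unique. For $\beta\ge\frac12$ and integers $j\ge1$, it gives $q(j)=2(1-\beta)^j/(2-\beta)$.

For real $k\in[1,N]$, put $\Gamma_j=\big(n^aR^{q(j)/2}/k\big)^{1/j}$ and define
$$
\varepsilon_k=\begin{cases}
k^{-1}\big(N^{1-\beta}/n\big)^{1/(2-\beta)}, & k\ge\sqrt N &\text{(phase I)},\\[3pt]
\big(nk^{\beta}\big)^{-1/(2-\beta)}, & k<\sqrt N,\ k\le n^a&\text{(phase II)},\\[3pt]
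n^{-1}\min\{1,\Gamma_1,\dots,\Gamma_n\}, & n^a<k<\sqrt N&\text{(phase III)}.
\end{cases}
$$
For $\beta=0$ we set $n^a=\infty$, so phase III is empty. Finally, let
$$\mathfrak r=\min\Big\{(1\vee n_0)^{-1/(2-\beta)},\ \min_{k\in\{1,\dots,N\}}\varepsilon_k^{1/\rho_k}\Big\}.$$

Throughout, $c>0$ denotes a universal constant, and $C$ depends only on $\beta,C_\beta,C_\rho$.

**Theorem 1 (the optimal adaptive rate).**

(a) There is a learner $\hat h\in\mathcal H$, using only $\mathcal H$ and the data, such that for all $\beta$ and $\rho$,
$$\sup_{\mathcal M(\beta,\rho)}\mathbb E\,\mathcal E_0(\hat h)\le C\,(d\log 2m)^5\,\mathfrak r .$$

(b) Fix $\beta$ and $\rho$. For every learner, even a randomized improper one that knows them, some member of $\mathcal M(\beta,\rho)$ gives
$$\mathbb P\big\{\mathcal E_0(\hat h)\ge c\,\mathfrak r/\log(2N)\big\}\ge\tfrac15 .$$

In phase II, for example, $k$ unidentified good sources are worth $k^\beta$ identified ones. Part (a) follows from a bound that involves no transfer assumption.

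**Theorem 2 (all tasks at once).** Assume (A1) and (A3). Let $\delta\in(0,1)$ and $L=256\log\big(6(3m)^{d+1}/\delta\big)$. With probability at least $1-\delta$, the learner of Section 4 satisfies $n_0\,\mathcal E_0(\hat h)^{2-\beta}\le C_\beta L$ and, for every $k\in\{1,\dots,N\}$,
$$\text{the $k$-th largest of }\mathcal E_1(\hat h),\dots,\mathcal E_N(\hat h)\text{ is at most }CL^5\varepsilon_k .$$

We also remove the restriction $n<2/\beta-1$ from the no-free-lunch theorem, keeping its full conclusion.

**Theorem 3 (no free lunch for every $n$).** There is a universal constant $K$ with the following property. Let $0<\beta<1$, let $n,k\ge1$ be integers, and let $N\ge n^{2a}(Kkn^n)^{2/q(n)}$. For every learner there is an instance satisfying (A1) and (A3), with at least $k$ sources *equal to the target*, on which
$$\mathbb P\big\{\mathcal E_0(\hat h)\ge c\,(1\vee n_0)^{-1/(2-\beta)}\big\}\ge\tfrac15 .$$

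**Corollary 4.** Let $\beta<1$ and $n_0\le n$. Suppose that $k$ exponents equal $1$ and the others are infinite.

(a) For $k=\lceil\sqrt N\rceil$ and every $n$, the ratio of $\mathfrak r$ to (1) is of order $N^{(1-\beta)/(4-2\beta)}$. Hence (1) is adaptively attainable for all profiles, up to polylogarithmic factors, if and only if $N\le\operatorname{polylog}n$.

(b) Let $\beta>0$, fix $n$, and let $k=\lceil N^\alpha\rceil$ with $0<\alpha\le1$ and $N\to\infty$. If $\alpha<q(n)/2$, no learner is uniformly consistent. If $\alpha>q(n)/2$, the minimax risk is $N^{-\theta+o(1)}$, where
$$\theta=\max_{1\le j\le n}\frac{\alpha-q(j)/2}{j}>0 .$$

For example, take $\beta=\frac12$, fixed $n\ge3$, and $k=N^{1/4}$. The rate with the ranking is $N^{-1/6}$. The optimal rate without it is $N^{-1/18}$. Pooling is not even consistent (Section 7).

### Method and credit

Our argument has a parallel in the work of Chen and Feng [CF], who study one source and one target. They measure a domain's evidence at a point by its *local vote*, density times margin, which is additive under mixing. They then compose a sampling budget for the mixture with its sharpest conversion into target risk, and describe that conversion by its supporting lines.

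In our setting an entire dataset plays the role of the "point". When two classifiers are compared on a task, the size of the lead acts as the covariate and its sign as the label. The data bound the mixture vote at each lead size (Section 4), and we convert these bounds into risks of individual tasks (Section 5). On a logarithmic scale the extremal curve is $q$. Its supporting lines give the hard instance: a hierarchy of noisy tasks, each level concealed by noisier ones (Section 6). The first line reaches zero at $2/\beta-1$, exactly the restriction in [HK].

Hiding good sources among randomly placed noisy ones on a two-point space is due to [HK]. Scanning thresholds and the second-moment bound come from sparse detection [I, DJ]. Estimation by pairwise tests goes back to Le Cam and Birgé [B].

## 3. The function $q$ and the rate

**Lemma 1.** Let $0<\beta\le1$.

(a) The function $q$ exists and is unique. It is convex, nonincreasing and nonnegative, and it is positive if $\beta<1$. On $[0,1+a]$ it equals $1-w/(1+2a)$.

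(b) Let $\phi$ be convex on each closed interval between consecutive knots. Suppose $\phi(0)\le A$ and $\phi(j+a)\le\phi(j)/2$ for $j=1,\dots,J$. Then $\phi\le Aq$ on $[0,J+a]$.

*Proof.* Call $[0,1+a]$ piece $0$, and call $[i+a,i+1+a]$ piece $i$ for $i\ge1$. Write $-\sigma_i$ for the slope on piece $i$.

Suppose $a\le1$. Interpolate linearly between $q(0)=1$ and the values $q(i+a)=(1-\beta)^i/(2-\beta)$, $i\ge1$. Then $\sigma_i=\beta(1-\beta)^i/(2-\beta)$ is nonincreasing, $\sigma_0=1/(1+2a)$, and $q(1)=2(1-\beta)/(2-\beta)$. For $j\ge2$,
$$q(j)=a\,q(j-1+a)+(1-a)\,q(j+a)=\frac{2(1-\beta)^j}{2-\beta}.$$
So (2) holds.

Suppose $a>1$. Define $q$ on piece $0$ as stated, which satisfies (2) for $j=1$. Once $q$ is defined on $[0,i+a]$, the value $q(i+1)$ is known, and (2) defines piece $i$. Positivity is preserved. We have $\sigma_i=(q(i)-q(i+1))/2$, so $\sigma_1=\sigma_0/2$. For $i\ge2$, monotonicity and convexity on $[0,i+a]$ give $0\le\sigma_i\le\sigma_{i-1}$. Induction proves the stated shape.

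For (b), the function $\psi=\phi-Aq$ is convex on each piece. Its maximum $M$ over $[0,J+a]$ is therefore attained at a knot. Since $\psi(0)\le0$ and $\psi(j+a)\le\psi(j)/2\le M/2$, we get $M\le0$. Applying (b) to two solutions of (2) gives uniqueness. ∎

We record some properties of $\varepsilon_k$. We can write
$$\Gamma_j=(\sqrt N/k)^{1/j}\,R^{-(1-q(j))/(2j)},$$
and convexity gives $(1-q(j))/j\le1-q(1)$. So if $k\ge\sqrt N>n^a$, the smallest $\Gamma_j$ is $\Gamma_1=(Nn)^{(1-\beta)/(2-\beta)}/k\le1$. Consequently,
$$\text{the phase III formula is valid whenever }\min\{k,\sqrt N\}>n^a.\tag{3}$$

The formulas of phases I and II agree at $k=\sqrt N$. Those of phases II and III both equal $1/n$ at $k=n^a$. Thus $\varepsilon_k$ is continuous in $k$, and inspecting each phase gives
$$\varepsilon_k\text{ is nonincreasing},\qquad k\varepsilon_k\text{ is nondecreasing},\qquad \varepsilon_1=n^{-\frac1{2-\beta}},\qquad\varepsilon_N=(Nn)^{-\frac1{2-\beta}}.\tag{4}$$

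## 4. The learner and its vote budget

For $g,h\in\mathcal H$, let $W_t(g,h)$ be the number of examples of task $t$ on which $g$ is right and $h$ is wrong. For $r=1,\dots,n$, count the sources on which $g$ leads by at least $r$:
$$V_r(g,h)=\#\{t\ge1:\ W_t(g,h)-W_t(h,g)\ge r\}.$$
Put $z=\sqrt{L/128}$, and note that $z\ge2$.

> **The learner.** Say that $g$ *defeats* $h$ if $\sqrt{X(g,h)}>\sqrt{X(h,g)}+4z$ for some $X\in\{W_0,\dots,W_N,V_1,\dots,V_n\}$. Return any undefeated element of $\mathcal H$, or an arbitrary element if there is none.

### Votes

Fix $h\in\mathcal H$ and put
$$e_t=\mathcal E_t(h),\quad p_t=P_t(h\ne h^*),\quad \eta_t=e_t/p_t\in[0,1],\quad \lambda_t=np_t,\quad x_t=ne_t.$$
Sources with $p_t=0$ contribute nothing below and are omitted from all sums.

The lead $S_t=W_t(h^*,h)-W_t(h,h^*)$ on source $t$ is a sum of $n$ independent steps. Each step equals $\pm1$ with probability $p_t(1\pm\eta_t)/2$, and equals $0$ otherwise. Negating all steps of a path that ends at $r\ge1$ multiplies its probability by $((1-\eta_t)/(1+\eta_t))^r$. Hence the local vote at lead size $r$ is
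$$v_t(r):=\mathbb P(S_t=r)-\mathbb P(S_t=-r)=\mathbb P(|S_t|=r)\,\tanh(r\operatorname{artanh}\eta_t)\ge0.\tag{5}$$
The margin factor increases with $r$. Since $\tanh$ is subadditive on $[0,\infty)$ and $\tanh y\ge y/(1+y)$,
$$\max\Big\{\eta,\frac{r\eta}{1+r\eta}\Big\}\le\tanh(r\operatorname{artanh}\eta)\le r\eta.\tag{6}$$

Define
$$u_t(r)=\mathbb P(|S_t|\ge r),\qquad b_t(r)=\sum_{i\ge r}v_t(i),\qquad U_r=\sum_{t\ge1}u_t(r),\qquad B_r=\sum_{t\ge1}b_t(r).$$
By (5) and (6),
$$b_t(r)\ge\max\Big\{\eta_t,\frac{r\eta_t}{1+r\eta_t}\Big\}\,u_t(r).\tag{7}$$

**Lemma 2 (budget).** With probability at least $1-\delta$, the classifier $h^*$ is undefeated, and every undefeated $h$ satisfies
$$n_0e_0^2\le Lp_0,\qquad x_t^2\le L\lambda_t\quad(1\le t\le N),\qquad B_r^2\le LU_r\quad(1\le r\le n).\tag{8}$$

*Proof.* We use Vapnik–Chervonenkis symmetrization. Fix one statistic $X$ and one order of its arguments, and write $X_h$ for $X(h^*,h)$ or $X(h,h^*)$ accordingly. This is a sum of indicators of independent units. The units are examples for $W_t$ and datasets for $V_r$.

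Let $X'_h$ be computed from an independent copy of the data. Since $\operatorname{Var}X_h'\le\mathbb EX_h$, we have $\mathbb E(\sqrt{X_h'}-\sqrt{\mathbb EX_h})^2\le1$. So for each $h$, $|\sqrt{X_h'}-\sqrt{\mathbb EX_h}|\le2$ with probability at least $3/4$. It follows that
$$\mathbb P\Big\{\sup_h\big|\sqrt{X_h}-\sqrt{\mathbb EX_h}\big|>z+2\Big\}\le\frac43\,\mathbb P\Big\{\exists h:\ |X_h-X_h'|>z\sqrt{X_h+X_h'}\Big\}.$$

Swap each unit with its copy independently with probability $\frac12$. This preserves the joint law and the sum $X_h+X'_h$. By Sauer's lemma, $\mathcal H$ has at most $(3m)^d$ traces on the double sample. Hoeffding's inequality therefore bounds the right side by $\frac83(3m)^d\exp(-z^2/2)$.

There are $2(N+n+1)\le6m$ choices of statistic and order. So with probability at least $1-\delta$, all the square roots are within $2z$ of the square roots of their means.

Work on this event. Put $\mu^+=\mathbb EX(h^*,h)$ and $\mu^-=\mathbb EX(h,h^*)$. By (A1) and (5), $\mu^+\ge\mu^-$, so no $h$ defeats $h^*$. If $h^*$ does not defeat $h$, then $\sqrt{\mu^+}-\sqrt{\mu^-}\le8z$. Hence $(\mu^+-\mu^-)^2\le128z^2(\mu^++\mu^-)$, which is (8). ∎

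## 5. Converting the budget into risk

This section is deterministic. Fix $h$ satisfying (8), and let $x$ be the $k$-th largest of $x_1,\dots,x_N$. We may assume $x>0$. We show that
$$x\le CL^5n\varepsilon_k.\tag{9}$$
We use $L\ge1+\log(Nn)$ and $2\exp(-L)\le1/(Nn^2)$. For $\beta>0$, (A3) gives
$$\eta_t\ge C_\beta^{-1/\beta}(\lambda_t/n)^a.\tag{10}$$

### Phase I

We have $x_t=\mathbb ES_t=\sum_rb_t(r)$. Also
$$\sum_rr\,u_t(r)\le\mathbb ES_t^2\le\lambda_t+x_t^2\le2L\lambda_t.$$
By (8) and Cauchy–Schwarz,
$$\Big(\sum_tx_t\Big)^2\le L\Big(\sum_{r\le n}\sqrt{U_r}\Big)^2\le L\Big(\sum_{r\le n}\frac1r\Big)\sum_rrU_r\le2L^3\sum_t\lambda_t .$$
By (A3) and concavity, $\sum_tp_t\le C_\beta N^{1-\beta}(\sum_te_t)^\beta$. Therefore
$$\frac{kx}n\le\sum_te_t\le\big(2C_\beta L^3N^{1-\beta}/n\big)^{1/(2-\beta)}.$$
This proves (9) in phase I.

### Phase II

If $\beta=0$, then (8) gives $x\le\sqrt{Ln}$, which suffices. Assume $\beta>0$ for the rest of the section. The contribution of large leads to $x_t$ is
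$$\tau_t(s)=\mathbb E\big[S_t\mathbf 1\{|S_t|\ge s\}\big]=\sum_{r\ge s}r\,v_t(r)\ge0.$$

**Lemma 3.** For every integer $s\ge6L$,
$$\sum_t\tau_t(s)\le10\,C_\beta^{1/\beta}L^3\big(16Ln/s^2\big)^a+2\sqrt L .$$

*Proof.* We may assume $s\le n$. Put $\kappa=C_\beta^{-1/\beta}(s^2/(16Ln))^a$ and fix $r$ with $s\le r\le n$.

If $\lambda_t<r^2/(16L)$, then $x_t\le r/4$ by (8). Bernstein's inequality gives
$$u_t(r)\le\mathbb P\{|S_t-x_t|\ge r/2\}\le2\exp\Big(-\frac{r^2/4}{2\lambda_t+2r/3}\Big)\le2\exp(-L).$$
These sources contribute at most $n^{-2}$ to $U_r$ in total.

Every other source has $\eta_t\ge\kappa$ by (10). It also has $r\eta_t\le4\sqrt{L\lambda_t}\,\eta_t\le4L$ by (8). So (7) gives $b_t(r)\ge r\kappa\,u_t(r)/(5L)$.

Combining the two cases with (8),
$$B_r^2\le\frac L{n^2}+\frac{5L^2}{r\kappa}B_r,\qquad\text{and hence}\qquad B_r\le\frac{5L^2}{r\kappa}+\frac{\sqrt L}n .$$
Substitute this into $\sum_t\tau_t(s)=(s-1)B_s+\sum_{r=s}^nB_r$. ∎

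Suppose $x\ge12L$, and take $s=\lceil x/2\rceil$. At least $k$ sources have $\tau_t(s)\ge x_t-(s-1)\ge x/2$. Since $2\sqrt L\le kx/4$, Lemma 3 gives
$$kx\le40\,C_\beta^{1/\beta}L^3(64Ln/x^2)^a.$$
Thus, whether or not $x\ge12L$,
$$x\le CL^3\max\big\{1,(n^a/k)^{1/(1+2a)}\big\}.\tag{11}$$
In phase II the maximum equals $n\varepsilon_k$, which proves (9).

### Phase III

Now $k>n^a$ and $R>1$. By (11), $x\le CL^3$. For $j>L$ we have $\Gamma_j\ge N^{-1/L}\ge1/3$. It therefore remains to prove $x\le CL^5\Gamma_j$ for $j\le J:=\min\{n,\lfloor L\rfloor\}$.

Put $\bar\lambda_t=\min\{\lambda_t,1\}$. We claim that for $j\le n$,
$$\big(\bar\lambda_t/(16j)\big)^j\le u_t(j)\le\bar\lambda_t^{\,j}.\tag{12}$$
The upper bound holds because $|S_t|\ge j$ requires $j$ nonzero steps.

For the lower bound, let $p'=\bar\lambda_t/(2n)\le p_t$. There are at least $j$ nonzero steps with probability at least
$$\mathbb P\{\operatorname{Bin}(n,p')=j\}\ge\tfrac12\big(\bar\lambda_t/(2j)\big)^j.$$
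Given the positions of the nonzero steps, the first $j$ are all positive with probability at least $2^{-j}$. Independently, the rest have a nonnegative sum with probability at least $\frac12$. This proves (12).

By (7), (8) and (12), for $j\le J$,
$$\Big(\sum_t\eta_t\bar\lambda_t^j\Big)^2\le L(16L)^{2j}\sum_t\bar\lambda_t^j .$$
Set $D=256\,C_\beta^{2/\beta}L^3$ and $y_t=\bar\lambda_t/D$. The rescaling absorbs the logarithmic factors:
$$\Big(\sum_t\eta_ty_t^j\Big)^2\le C_\beta^{-2/\beta}\sum_ty_t^j.\tag{13}$$

Let $F(w)=n^{-2a}\sum_ty_t^w$. Then $\log F$ is convex and $F(0)\le R$. By (10), $\eta_t\ge C_\beta^{-1/\beta}n^{-a}y_t^a$, so (13) gives
$$F(j+a)^2\le F(j)\qquad(j=1,\dots,J).$$
Lemma 1(b), applied to $\log F$, yields $F(j)\le R^{q(j)}$. Substituting this into (13) and using $\eta_t\le1$,
$$\sum_t(\eta_ty_t)^j\le n^aR^{q(j)/2}=k\,\Gamma_j^{\,j}.\tag{14}$$

Take $s=\lceil6L\rceil$. Every source satisfies
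$$x_t\le s^2\eta_t\bar\lambda_t+\tau_t(s).\tag{15}$$
Indeed, if $\lambda_t\le1$ then $x_t=\eta_t\bar\lambda_t$. Otherwise, (5) and (6) give $\sum_{r<s}r\,v_t(r)\le s^2\eta_t$.

Lemma 3 gives $\sum_t\tau_t(s)\le CL^3n^a$. Average (15) over the $k$ sources with the largest $x_t$, and apply Jensen's inequality and (14):
$$x\le s^2D\,\Gamma_j+CL^3n^a/k\le CL^5\,\Gamma_j .$$
The last step uses $n^a/k\le(n^a/k)^{1/j}\le\Gamma_j$. This completes the proof of (9).

**Proof of Theorem 2.** Combine Lemma 2 with (9). The target bound follows from the first inequality in (8) and (A3). ∎

**Proof of Theorem 1(a).** Take $\delta=1/(2m)$. On the event of Theorem 2, one of the $k$ sources with exponents $\rho_1,\dots,\rho_k$ has excess risk at most $\min\{1,CL^5\varepsilon_k\}$. By (A2), $\mathcal E_0(\hat h)\le CL^5\varepsilon_k^{1/\rho_k}$. Theorem 2 also supplies the target-only term. The complementary event contributes at most $\delta$, and $\delta\le\mathfrak r$ by (4). ∎

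## 6. Lower bounds

### Reduction to testing a sign

Among three distinct classifiers, some two are not negatives of each other. So there are $h_+,h_-\in\mathcal H$ and points $\xi_0,\xi_1$ with $h_+(\xi_0)=h_-(\xi_0)$ and $h_\pm(\xi_1)=\pm1$.

A *type* is a pair $(p,\eta)\in(0,\frac12]\times(0,1]$ with $p\le2(p\eta)^\beta$. Its *gap* is $p\eta$. Together with a sign $\zeta$, a type defines the following distribution:

- With probability $1-p$, the point is $\xi_0$ and its label is $h_+(\xi_0)$.
- With probability $p$, the point is $\xi_1$ and its label has mean $\zeta\eta$.

Every pair $(p,1)$ with $0<p\le\frac12$ is a type. So is
$$\nu(u)=\big(u^\beta/2,\ u^{1-\beta}/2\big),\qquad 0<u\le1,$$
which has gap $u/4$.

Give every task a type, with a common sign $\zeta$. Then $h_\zeta$ is Bayes optimal for all tasks. A classifier that is wrong at $\xi_0$ has excess risk at least $\frac12$ on every task, so it satisfies (A2) and (A3) automatically. A classifier that is wrong only at $\xi_1$ has excess risk equal to the gap. Hence (A1) and (A3) hold, and (A2) holds for source $t$ provided that
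$$\text{target gap}\le(\text{gap of source }t)^{1/\rho_t}.\tag{16}$$

Write $H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$. It is jointly convex and subadditive over products. It satisfies $\mathrm{TV}\le H$, $H^2\le\chi^2$, and $H^2\le\sum(P-Q)^2/(P+Q)$.

For a prior $\pi$ on types, let $Q_\zeta$ be the law of $n$ examples from one source whose type is drawn from $\pi$. Put $\Delta(\pi)=H^2(Q_+,Q_-)$, which is convex in $\pi$. A single example of type $(p,\eta)$ has $H^2=2p(1-\sqrt{1-\eta^2})\le2p\eta^2$. In particular,
$$\Delta(\delta_{\nu(u)})\le n\,u^{2-\beta}.\tag{17}$$

Set $C_0=2\exp(32)$ and $\gamma=1/(4C_0+8)$.

**Lemma 4.** Suppose $\Delta(\pi')\le C_0/N$. Draw the source types independently from
$$\pi=(1-\gamma)\,\delta_{\nu(\gamma\varepsilon_N)}+\gamma\pi',$$
and give the target the type $\nu(u)$, where $u\le\gamma(1\vee n_0)^{-1/(2-\beta)}$. Let $\Omega$ be a set of type assignments with probability at least $19/20$. Then for every learner, some assignment in $\Omega$ and some sign give $\mathbb P\{\mathcal E_0(\hat h)\ge u/4\}\ge1/5$.

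*Proof.* By (4), (17) and convexity, $\Delta(\pi)\le\gamma(1+C_0)/N$. The target sample contributes at most $\gamma$ to $H^2$. So the laws of all the data under the two signs have $H^2\le\frac14$ and $\mathrm{TV}\le\frac12$.

For a uniform sign, $\hat h(\xi_1)\ne\zeta$ therefore has probability at least $\frac14$. Its intersection with $\Omega$ has probability at least $\frac15$. The claim follows by averaging. ∎

### The hierarchy of noisy sources

**Lemma 5.** Let $\beta>0$, $R\ge1$ and $1\le k\le N$. Suppose the type $(p_*,\eta_*)$ satisfies
$$k(np_*)^j\le n^aR^{q(j)/2}\qquad(j=1,\dots,n).$$
Then some prior $\pi$ with $\Delta(\pi)\le C_0/N$ gives this type mass at least $k/(2N)$. All other types in its support have gap at least $\varepsilon_N/4$.

*Proof.* Write $q(w)=c_i-\sigma_iw$ on piece $i$. By convexity,
$$c_i-\sigma_iw\le q(w)\quad\text{for all }w\ge0.\tag{18}$$
In particular $c_i\le c_0=1$. To piece $i$ we associate the type
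$$(p_i,\eta_i)=\nu\big((R^{-\sigma_i}/n)^{1/\beta}\big)=\Big(\frac{R^{-\sigma_i}}{2n},\ \frac{R^{-a\sigma_i}}{2n^a}\Big).$$
Since $\sigma_i\le\sigma_0$ and $R^{-\sigma_0}/n=\varepsilon_N^\beta$, its gap is at least $\varepsilon_N/4$.

Give $(p_*,\eta_*)$ mass $k/(2N)$. Give type $i\ge1$ mass $\omega_i=2^{-i-2}R^{c_i-1}$, and give type $0$ the remaining mass $\omega_0\ge\frac14$. Then for all $i\ge0$,
$$2^{-i-2}R^{c_i-1}\le\omega_i\le2^{-i}R^{c_i-1}.$$

Consider a dataset in which $\xi_1$ occurs exactly $j$ times, with labels $Y_1,\dots,Y_j$. Its probability is
$$Q_\zeta=\mathbb E_\pi\Big[p^j(1-p)^{n-j}\,2^{-j}\prod_{l\le j}(1+\zeta\eta Y_l)\Big].$$
For $j=0$ this does not depend on $\zeta$. Let $j\ge1$.

*The vote is small.* The two products differ by at most $2\sum_{l\text{ odd}}\binom jl\eta^l\le2^j\eta$. Hence
$$n^j|Q_+-Q_-|\le\mathbb E_\pi[(np)^j\eta]\le\frac{n^aR^{q(j)/2}}{2N}+\frac{n^{-a}}4\sum_{i\ge0}2^{-i}R^{c_i-\sigma_i(j+a)-1}\le n^{-a}R^{q(j)/2-1}.$$
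The last step uses (18), the equation $q(j+a)=q(j)/2$, and $N=n^{2a}R$.

*The density is large.* The integer $j$ lies in some piece $i\le j-1$, and there $c_i-\sigma_ij=q(j)$. Keep only this type. Since $(1-p_i)^{n}\ge\frac12$ and $\eta_i\le\frac12$,
$$Q_++Q_-\ge\omega_i\,p_i^j\,4^{-j}\ge\tfrac12(16n)^{-j}R^{q(j)-1}.$$

The exponent $q(j)$ cancels in the ratio:
$$\frac{(Q_+-Q_-)^2}{Q_++Q_-}\le\frac2N\Big(\frac{16}n\Big)^j.$$
There are $\binom nj2^j\le(2n)^j/j!$ such datasets. Summing over $j$ gives $\Delta(\pi)\le2\exp(32)/N$. ∎

### One scale

**Lemma 6.** For every real $k\in[1,N]$ there is a prior $\pi_k$ such that:

- $\Delta(\pi_k)\le C_0/N$;
- types with gap at least $\varepsilon_k/4$ have mass at least $k/(2N)$;
- every type in its support has gap at least $\varepsilon_N/4$.

*Proof.* Let $M=\min\{N,k^2\}$. If $M>n^{2a}$, then (3) gives $n\varepsilon_k\le\Gamma_j$ for all $j\le n$. Apply Lemma 5 to the type $(\varepsilon_k/2,1)$.

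Suppose $M\le n^{2a}$. Put
$$u=(Mn)^{-1/(2-\beta)},\qquad(p,\eta_0)=\nu(u),\qquad\eta_1=\eta_0M/k.$$
The condition on $M$ gives $nu^\beta\ge1$, and so $Mu^{2-2\beta}=1/(nu^\beta)\le1$. Since $1\le M/k\le\sqrt M$, we get $\eta_0\le\eta_1\le\frac12$. Thus $(p,\eta_1)$ is a type, with gap $Mu/(4k)=\varepsilon_k/4$. Moreover,
$$np\eta_0^2=\frac1{8M},\qquad np\eta_1^2\le\frac18.$$

Let $\pi'$ choose $(p,\eta_1)$ with probability $k/M$, and $(p,\eta_0)$ otherwise. Then $\mathbb E\eta\le2\eta_0$. Let $Q_0$ be the law of a dataset with the same $p$ and with $\eta=0$. For independent draws $\eta,\eta'$ from $\pi'$,
$$\chi^2(Q_\pm\|Q_0)=\mathbb E(1+p\eta\eta')^n-1\le2np(\mathbb E\eta)^2\le1/M.$$
The triangle inequality for $H$ gives $\Delta(\pi')\le4/M$. Now take
$$\pi_k=\frac MN\,\pi'+\Big(1-\frac MN\Big)\delta_{\nu(\varepsilon_N)}.$$
By (17), $\Delta(\pi_k)\le5/N$. The other two properties hold by construction. ∎

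### All scales at once

**Proof of Theorem 1(b).** Put $\ell=1+\lceil\log_2N\rceil$, $A=200\ell/\gamma$, and $k_i=\min\{N,A2^i\}$ for $0\le i<\ell$. In Lemma 4, use
$$\pi'=\frac1\ell\sum_{i<\ell}\pi_{k_i}.$$
Convexity gives $\Delta(\pi')\le C_0/N$. Every source that is drawn has gap at least $\gamma\varepsilon_N/4$.

If $A2^i\le N$, the number of sources with gap at least $\varepsilon_{k_i}/4$ is binomial with mean at least $100\cdot2^i$. By Chebyshev's inequality it is below $2^i$ with probability at most $2^{-i}/98$. Let $\Omega$ be the event that this happens for no such $i$. Then $\mathbb P(\Omega)\ge48/49$.

Given an integer $k\le N$, choose $i$ with $k\le2^i<2k$. Then $k\le k_i\le2Ak$. On $\Omega$, whether or not $A2^i\le N$, the $k$-th largest gap is at least $\gamma\varepsilon_{k_i}/4$. By (4), this is at least $\vartheta\varepsilon_k$, where $\vartheta=\gamma/(8A)$.

Give the target the type $\nu(\vartheta\mathfrak r)$, and assign the exponent $\rho_k$ to the source with the $k$-th largest gap. Since $\rho_k\ge1$,
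$$(\vartheta\varepsilon_k)^{1/\rho_k}\ge\vartheta\,\varepsilon_k^{1/\rho_k}\ge\vartheta\mathfrak r.$$
So (16) holds, and every assignment in $\Omega$ gives a member of $\mathcal M(\beta,\rho)$. Lemma 4 finishes the proof, because $\vartheta/4\ge c/\log(2N)$. ∎

**Proof of Theorem 3.** Put $K=200/\gamma$ and $u=\gamma(1\vee n_0)^{-1/(2-\beta)}$. Let $(p_*,\eta_*)=\nu(u)$ be the target type. The assumption on $N$ gives $R\ge1$, $Kk\le N$, and
$$Kk(np_*)^j\le Kkn^n\le R^{q(n)/2}\le n^aR^{q(j)/2}\qquad(j\le n).$$
Let $\pi'$ be the prior of Lemma 5, with $Kk$ in place of $k$. In Lemma 4, the number of sources of the target type is then binomial with mean at least $100k$. It is at least $k$ with probability at least $97/98$. Apply Lemma 4 with this event as $\Omega$. ∎

**Proof of Corollary 4.** For these profiles $\mathfrak r=\varepsilon_k$, and (1) equals $(kn)^{-1/(2-\beta)}$. In phase I their ratio is $(N/k)^{(1-\beta)/(2-\beta)}$. With Theorem 1(b), this gives the ratio and the necessity claim in (a). For sufficiency, (4) gives $\varepsilon_k\le N(kn)^{-1/(2-\beta)}$, so $\mathfrak r$ is at most $N$ times (1) for every profile.

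The first claim in (b) follows from Theorem 3. The second follows from Theorem 1 and (3), since $\Gamma_j$ is of order $N^{-(\alpha-q(j)/2)/j}$. ∎

## 7. Complements

**Pooling is not optimal.** We show that the phase I formula is the true worst-case rate of pooled empirical risk minimization, also when $k<\sqrt N$.

Let $\beta<1$, $n_0=0$ and $k\le N/2$. Give the target and $k$ sources the type $(p,1)$ with $p=\frac12\min\{1,N\varepsilon_N/k\}$. Give the other sources the type $\nu(\varepsilon_N)$, and take $\zeta=1$. Put $T=Nn\varepsilon_N$, which tends to infinity with $Nn$.

The sum of all labels at $\xi_1$ has bounded independent terms, mean at most $T$, and variance at least $Nn\varepsilon_N^\beta/8=T^2/8$. By the central limit theorem, it is negative with probability bounded away from zero. Pooling then has target excess risk $p$.

In phase II, $N\varepsilon_N/k$ exceeds the optimal rate by the factor $(N/k^2)^{(1-\beta)/(2-\beta)}$. In the example after Corollary 4, $p=\frac12$ for large $N$.

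**Unequal source sizes.** Let $m$ be the total sample size. Put two sources in the same group if their sizes are equal, or if both sizes are at least $\log N$ and lie in the same interval $[2^i,2^{i+1})$. There are $G=O(\log2m)$ groups. Suppose each group has a given multiset of exponents, whose assignment within the group is unknown. Compute $\mathfrak r$ for each group from its number of sources and its smallest sample size. Then the optimal rate is the minimum of these $G$ values, up to polylogarithmic factors.

For the upper bound, truncate each sample to its group's smallest size, and use the statistics of all groups together. There are still at most $3m$ statistics, so Lemma 2 holds and Section 5 applies to each group.

For the lower bound, in each group of unequal sizes enlarge every sample to twice the smallest size. This reduces $\varepsilon_k$ by at most a constant factor. Indeed, for $n\ge\log N$, extending the phase III minimum to all $j\ge1$ changes it by a factor of at most $3$, and after this change $n\varepsilon_k$ is nondecreasing in $n$. Now use the prior from the proof of Theorem 1(b) independently in each group, with $\gamma/G$ in place of $\gamma$ and with $A$ multiplied by a further factor $G$. The total squared Hellinger distance remains at most $\frac14$, and the total failure probability remains at most $\frac1{49}$. The loss is a factor $O(G^3)$.

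**Scope.** As in [HK], rates are stated for fixed $d$ and up to logarithmic factors. We have not determined the sharp logarithms or the sharp dependence on $d$, and we make no claim of computational efficiency.

## References

[B] L. Birgé. Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 65 (1983), 181–237.

[CF] A. Chen and Y. Feng. Reweighting for transfer classification: exact risk conversion and minimax adaptation. arXiv:2611.08876, 2026.

[CM] A. Chakraborty and S. Maity. The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471, 2026.

[DJ] D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Annals of Statistics* 32 (2004), 962–994.

[HK] S. Hanneke and S. Kpotufe. A no-free-lunch theorem for multitask learning. *Annals of Statistics* 50 (2022), 3119–3143. arXiv:2006.15785.

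[HX] S. Hanneke and M. Xu. When more data doesn't help: limits of adaptation in multitask learning. ICML 2026. arXiv:2601.20774.

[I] Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Mathematical Methods of Statistics* 6 (1997), 47–69.
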